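\documentclass[a4paper]{amsart}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\title[Strong generation in chromatic homotopy theory]
{Strong generation in chromatic homotopy theory via Galois towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\kos}[2]{{#1/\!\!/#2}}
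\newcommand{\bbG}{\mathbb G}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\sfD}{\mathsf D}
\newcommand{\sfT}{\mathsf T}
\newcommand{\mcG}{\mathcal G}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\begin{abstract}
The perfect modules over the homotopy fixed points of Morava $E$-theory under a closed subgroup of the stabilizer group are shown to have a strong generator if and only if the subgroup is finite. For infinite subgroups we construct ghost endomorphisms with arbitrarily many nonzero powers. Hence, at all primes and positive heights, the $K(n)$-local and $E(n)$-local generating hypotheses fail even up to nilpotence, and even when all invertible spectra are admitted as test objects. The perfect modules over the telescopic localizations of the sphere have no strong generator either.
\end{abstract}

\maketitle

\section{Introduction}

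An object of a triangulated category is a strong generator, in the sense of Bondal and Van den Bergh~\cite{BV}, if a bounded number of cones suffices to build every object from it. The best bound, over all choices of the object, is Rouquier's dimension of the category~\cite{Rq}. For the category $\Perf A$ of perfect modules over a ring spectrum $A$, finiteness of this number is a form of regularity of $A$. It has a bearing on the \emph{ghosts}, that is, the maps of $A$-modules that vanish on homotopy groups: if the dimension is finite, then the ghosts between perfect modules form a nilpotent ideal. Freyd's generating hypothesis~\cite{Fr} predicts that for the sphere spectrum this ideal is zero.

Hovey and Lockridge~\cite{HL1,HL2} began the study of such dimensions for ring spectra. They showed that real $K$-theory has finite dimension, although its coefficient ring is far from regular. The sphere has infinite dimension~\cite{Ch,HL2}, and Steen and Stevenson~\cite{SS} proved the same for each nonzero thick subcategory of finite spectra. Concerning ghosts, Barthel~\cite{Ba} used Auslander--Reiten triangles to find nonzero ones between compact $K(n)$-local spectra. Recently Ma and Xu~\cite{MX} proved that the ghost ideal is not nilpotent in the algebraic analogue of this category, built from $BP_*BP$-comodules, and Ma, Shi, Xu, and Zhang~\cite{MSXZ} did so for finite equivariant spectra.

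These results do not decide whether the chromatic localizations of the sphere have finite dimension, nor whether their ghost ideals are nilpotent. We answer both questions, for the $K(n)$-local sphere and for all ring spectra in its Galois correspondence with Morava $E$-theory.

Fix a prime $p$ and a height $n\ge 1$. Let $E$ be Morava $E$-theory and $\bbG$ the extended Morava stabilizer group. To each closed subgroup $H$ of $\bbG$, Devinatz and Hopkins~\cite{DH} attach a commutative ring spectrum $E^{hH}$. This is the $K(n)$-local sphere when $H=\bbG$, while finite subgroups give the higher real $K$-theories.

\begin{theorem}
\label{ithm:main}
For a closed subgroup $H$ of $\bbG$ the following are equivalent:
\begin{enumerate}[{\quad\rm(i)}]
\item $H$ is finite;
\item $\Perf E^{hH}$ has finite dimension;
\item some nonzero thick subcategory of $\Perf E^{hH}$ has finite dimension;
\item $E^{hH}$ has finite ghost dimension;
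\item the ideal of ghosts in $\Perf E^{hH}$ is nilpotent.
\end{enumerate}
When they hold, $\dim\Perf E^{hH}\ge n$.
\end{theorem}

The case of a finite group follows from known descent results; the new part is that (ii)--(v) fail for every infinite $H$. Note that cohomological dimension points in the opposite direction. The conditions hold for finite groups with $p$-torsion, whose cohomology is unbounded, and fail for infinite torsion-free pro-$p$ groups, whose cohomology is bounded.

The proof, in Section~\ref{sec:dimension}, exploits exactly this boundedness. An infinite $H$ has a descending chain of open normal subgroups with trivial intersection, all with the same mod $p$ Betti numbers. Along the associated tower of Galois extensions the homotopy groups with suitable finite coefficients stay bounded in size, while the order of a deck transformation $\sigma$ tends to infinity. So a fixed power of $\sigma-\id$ is a ghost at every stage, and its order of nilpotence is unbounded. Ghosts of the shape $\sigma-\id$ occur already in \cite{BCCM,MX,MSXZ}, where $\sigma$ is a central operation that is trivial on the test objects. Here $\sigma$ need not be central, and the ghost property comes from counting.

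The count applies to infinitely many test objects at once. Call the dimension of $K(n)_*Z$ over $K(n)_*$ the \emph{rank} of a spectrum $Z$, and write $L_n$ for localization with respect to $E(n)$.

\begin{theorem}
\label{ithm:ghosts}
For any integers $r,c\ge1$ there are a finite spectrum $Y$ of type $n$ and a map $f\colon L_nY\to L_nY$ such that $f^c\ne0$, whereas $fg=0$ for every map $g\colon Z\to L_nY$ from a spectrum $Z$ of rank at most $r$.
\end{theorem}

Spheres, and all invertible $K(n)$-local spectra, have rank one. The case $r=c=1$ thus recovers the failure of the $K(n)$-local generating hypothesis~\cite[Corollary~3.9]{Ba}.

Theorem~\ref{ithm:ghosts} is proved in Section~\ref{sec:applications}. There we also treat ring spectra outside the Galois correspondence, and obtain the following consequence.

\begin{corollary}
\label{icor:spheres}
The category of perfect modules over each of $L_nS$, $L_n^fS$, $L_{K(n)}S$, and $L_{T(n)}S$ has infinite dimension.
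\end{corollary}

We do not construct ghosts in the telescopic categories, and our results do not decide Freyd's original hypothesis.

\section{Ghosts}

This section fixes terminology and isolates the counting argument.

\subsection*{Thickenings and dimension}
Let $G$ be an object of a triangulated category $\sfT$. The retracts of finite sums of suspensions $\Sigma^iG$, with $i\in\bbZ$, form the subcategory $\thick^1(G)$. For $c\ge2$, the subcategory $\thick^c(G)$ consists of the retracts of extensions of an object of $\thick^{1}(G)$ by one of $\thick^{c-1}(G)$. The union $\thick(G)$ of these is the smallest thick subcategory containing $G$, and
\[
\dim\sfT=\inf\{d\ge 0\mid \sfT=\thick^{d+1}(G)\text{ for some $G$ in $\sfT$}\}\,.
\]

A morphism $f$ is a \emph{$G$-ghost} if $\Hom_\sfT(\Sigma^iG,f)=0$ for all $i\in\bbZ$. The following lemma is standard; see \cite[Theorem~3.5]{Ch} or \cite[Lemma~4.11]{Rq}.

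\begin{lemma}[Ghost Lemma]
\label{lem:ghost}
If $X$ is in $\thick^c(G)$, then every composite of $c$ $G$-ghosts with source $X$ is zero. \qed
\end{lemma}

For a ring spectrum $A$ we write $\sfD(A)$ for the homotopy category of $A$-modules. Its compact objects form the subcategory $\Perf A=\thick(A)$, and a ghost is an $A$-ghost. The \emph{ghost dimension} of $A$ is the least $d$ such that every composite of $d+1$ ghosts in $\sfD(A)$ with perfect source is zero; see \cite{HL1}.

\subsection*{Ghosts from automorphisms}
Throughout, $\length M$ denotes the length of $M$ as an abelian group.

\begin{lemma}
\label{lem:counting}
Let $\mcG$ be a class of objects of $\sfT$ and $b\ge1$ an integer. Suppose given, for each $j\ge1$, an object $X_j$ with an automorphism $\sigma_j$ such that:
\begin{enumerate}[{\quad\rm(1)}]
\item $\Hom_\sfT(\Sigma^iG,X_j)$ is a $p$-group of length at most $b$ for all $G\in\mcG$ and $i\in\bbZ$;
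\item $\sigma_j^{p^j}=\id$ and $(\sigma_j-\id)^{p^j-1}\ne0$.
\end{enumerate}
Then $f_j=(\sigma_j-\id)^b$ is a $G$-ghost for each $G\in\mcG$, and $f_j^c\ne0$ whenever $bc<p^j$.
\end{lemma}

\begin{proof}
Through $\sigma_j$, a cyclic $p$-group acts on $M=\Hom_\sfT(\Sigma^iG,X_j)$. A composition series for this action has at most $b$ factors, each of them $\bbF_p$ with trivial action. Hence $f_j$ annihilates $M$. The last assertion follows from (2).
\end{proof}

\section{Galois towers}
\label{sec:towers}

From now on spectra are $p$-local, and $L$ denotes $K(n)$-localization. Ring spectra are $E_1$-rings, and commutative ones are $E_\infty$-rings. For background on the localizations we refer to Hovey and Strickland~\cite{HS}.

Set $k=\bbF_{p^n}$. The spectrum $E$ is associated with the Honda formal group of height $n$ over $k$, so
\[
E_*=W(k)[[u_1,\dots,u_{n-1}]][u^{\pm1}]\qquad\text{with $|u|=2$.}
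\]
With $u_0=p$, the elements $u_0,\dots,u_{n-1}$ form a regular sequence generating the maximal ideal $\fm$ of $E_0$. The group $\bbG$ is the semidirect product of the automorphism group of the formal group with the Galois group of $k$ over $\bbF_p$. It is a compact $p$-adic analytic group, and it acts on $E$ by maps of commutative ring spectra~\cite{GH}.

\subsection*{Finite coefficients}
We fix a finite spectrum $F$ of type $n$. Its dual $DF$ has type $n$ as well.

\begin{lemma}
\label{lem:perfect}
Let $A$ be a $K(n)$-local commutative ring spectrum.
\begin{enumerate}[{\quad\rm(1)}]
\item If $N$ is an $E(n)$-local spectrum, for instance an $A$-module, then $N\wedge F$ is $K(n)$-local, and so $N\wedge F\simeq LN\wedge F$.
\item If $M$ is dualizable in the category of $K(n)$-local $A$-modules, then $M\wedge F$ is a perfect $A$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every $A$-module is $E(n)$-local because $L_n$ is smashing; see \cite[Theorem~7.5.6]{Ra}. If $Z$ is $K(n)$-acyclic, then $Z\wedge DF$ is $K(i)$-acyclic for all $i\le n$, and hence $E(n)$-acyclic. Therefore $[Z,N\wedge F]\cong[Z\wedge DF,N]=0$.

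(2) Let $M^\vee$ be the dual of $M$ and let $N$ be any $A$-module. By (1), applied to $DF$, the spectrum of $A$-linear maps from $M\wedge F$ to $N$ is
\[
L(M^\vee\wedge_AN\wedge DF)\simeq M^\vee\wedge_AN\wedge DF\,.
\]
The right side preserves coproducts in $N$. Thus $M\wedge F$ is compact in $\sfD(A)$.
\end{proof}

For $x\in E_0$ the \emph{Koszul object} $\kos Ex$ is the cone of $x\colon E\to E$. We write $\kos E{(x_1,\dots,x_m)}$ for the smash product over $E$ of the modules $\kos E{x_i}$. When the sequence is regular, its homotopy is $E_*/(x_1,\dots,x_m)$.

\begin{lemma}
\label{lem:coefficients}
The spectrum $E\wedge F$ is in $\thick(K(n))$. There is an integer $a$ such that each spectrum $Z$ of finite rank satisfies
\[
\length\,[Z,E\wedge F]\le a\rank Z\,.
\]
\end{lemma}

\begin{proof}
The endomorphism ring $E_0(F\wedge DF)$ of the $E$-module $E\wedge F$ is annihilated by some power $\fm^e$, since $F$ has type $n$. So $E\wedge F$ is a retract of $\kos E{(u_0^e,\dots,u_{n-1}^e)}\wedge F$. By the octahedral axiom, the latter lies in the thick subcategory generated by $\kos E{(u_0,\dots,u_{n-1})}$. This Koszul object is two-periodic Morava $K$-theory, a finite wedge of suspensions of $K(n)$.

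The spectra $N$ that admit a bound $\length\,[Z,N]\le a_N\rank Z$, for all $Z$ of finite rank, form a thick subcategory. It contains $K(n)$, because $K(n)^*Z$ is dual to $K(n)_*Z$. Hence it contains $E\wedge F$.
\end{proof}

\subsection*{Homotopy fixed points}
The ring spectra $E^{hH}$ are $K(n)$-local and depend functorially on the orbit $\bbG/H$. One has $E^{h\bbG}=LS$, and the trivial subgroup gives $E$. We use the following three results.

\begin{enumerate}[{\quad\rm(F1)}]
\item For each closed subgroup $U$ of $\bbG$ and each spectrum $Z$ there is a strongly convergent spectral sequence
\[
H^s_c(U;E^tZ)\Longrightarrow (E^{hU})^{s+t}Z\,,
\]
where $E^tZ$ carries its natural profinite topology; see \cite[Theorem~2]{DH}.

\item Let $U$ be an open normal subgroup of a closed subgroup $H$. Set $Q=H/U$, $A=E^{hH}$, and $B=E^{hU}$. Then $A\to B$ is a $K(n)$-local $Q$-Galois extension; see \cite[Theorem~5.4.4]{Ro}. That is, $Q$ acts on $B$ by $A$-algebra maps, and the maps
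\[
A\longrightarrow B^{hQ}\qquad\text{and}\qquad L(B\wedge_AB)\longrightarrow\prod_{q\in Q}B
\]
are equivalences. The component $q$ of the second map is $\id\wedge q$ followed by multiplication. Moreover, $B$ is a dualizable $K(n)$-local $A$-module; see \cite[Proposition~6.2.1]{Ro}.

\item If $H$ is finite, then $A=E^{hH}\to E$ is a faithful $H$-Galois extension without any localization; see \cite[\S6]{MM} and \cite[\S3]{HMS}. In particular, $E$ is a perfect $A$-module, the ring $E\wedge_AE$ is $\prod_HE$, and an $A$-module $N$ with $E\wedge_AN=0$ is zero.
\end{enumerate}

\subsection*{Uniform subgroups}
Let $H$ be an infinite closed subgroup of $\bbG$. It is compact $p$-adic analytic of some dimension $d\ge1$, so it has an open normal subgroup $U$ that is a uniform pro-$p$ group; see \cite[Corollary~8.34]{DDMS}. The subgroups $U_j=U^{p^j}$ are open and normal in $H$, and uniform of dimension $d$. Taking $p$th powers induces isomorphisms $U_j/U_{j+1}\cong U_{j+1}/U_{j+2}$; see \cite[Chapter~4]{DDMS}. We fix an element $\gamma$ of $U\setminus U_1$. Its image in $Q_j=H/U_j$ then has order exactly $p^j$. A theorem of Lazard~\cite{La}, see also \cite[Theorem~5.1.5]{SW}, gives
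\begin{equation}
\label{eq:lazard}
\dim_{\bbF_p}H^s_c(U_j;\bbF_p)=\binom ds\qquad\text{for $s\ge0$ and $j\ge1$.}
\end{equation}
Set $B_j=E^{hU_j}$. What matters in the next estimate is that it is independent of $j$.

\begin{proposition}
\label{prop:bound}
For each $j\ge1$ and each spectrum $Z$ of finite rank one has
\[
\length\,[Z,B_j\wedge F]\le 2^da\rank Z\,.
\]
\end{proposition}

\begin{proof}
Apply (F1) to $U_j$ and $Z\wedge DF$. By Lemma~\ref{lem:coefficients}, the coefficient module
\[
M^t=E^t(Z\wedge DF)\cong[\Sigma^{-t}Z,E\wedge F]
\]
is a finite $p$-group of length at most $a\rank Z$; in particular, it is discrete. Since $U_j$ is a pro-$p$ group, the composition factors of $M^t$ as a $U_j$-module are copies of $\bbF_p$ with trivial action. Long exact sequences in cohomology and \eqref{eq:lazard} yield
\[
\length H^s_c(U_j;M^t)\le\binom ds a\rank Z\,.
\]
Summing over the line $s+t=0$ gives the assertion.
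\end{proof}

\section{The dimension of a homotopy fixed point spectrum}
\label{sec:dimension}

In this section $H$ is a closed subgroup of $\bbG$ and $A=E^{hH}$.

\begin{theorem}
\label{thm:infinite}
Assume that $H$ is infinite. Let $G$ and $W$ be perfect $A$-modules with $W\ne0$, and let $r,c\ge1$ be integers. There exist a module $X$ in $\thick(W)$ and an endomorphism $f$ of $X$ such that $f^c\ne0$ and $f$ is a $(G\wedge Z)$-ghost for every spectrum $Z$ of rank at most $r$. One can take $X=W\wedge_AB_j\wedge F$ for any large enough $j$.
\end{theorem}

\begin{proof}
Set $X_j=W\wedge_AB_j\wedge F$. The $A$-module $B_j\wedge F$ is perfect, by (F2) and Lemma~\ref{lem:perfect}(2), so $X_j$ is in $\thick(W)$. Let $\sigma_j$ be the automorphism of $X_j$ induced by the action of $\gamma$ on $B_j$. We check the hypotheses of Lemma~\ref{lem:counting} in $\sfD(A)$, for the class of modules $G\wedge Z$ with $\rank Z\le r$. This class is closed under suspension and desuspension.

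(1) Consider the $A$-modules $M$ for which the numbers
\[
\length\,[Z,M\wedge_AB_j\wedge F]\,,\qquad\text{where $j\ge1$ and $\rank Z\le r$,}
\]
are bounded. They form a thick subcategory of $\sfD(A)$, and it contains $A$ by Proposition~\ref{prop:bound}. Hence it contains the perfect module $G^\vee\wedge_AW$, where $G^\vee$ is the $A$-linear dual of $G$. Condition (1) now follows from the isomorphism
\[
\Hom_{\sfD(A)}(G\wedge Z,X_j)\cong[Z,G^\vee\wedge_AW\wedge_AB_j\wedge F]\,,
\]
as a $p$-local abelian group of finite length is a $p$-group.

(2) The equality $\sigma_j^{p^j}=\id$ holds because $\gamma^{p^j}$ is in $U_j$.

Next we show that $X_j\ne0$. The module $W$ is perfect, hence $K(n)$-local, and it is nonzero. Thus $K(n)_*W\ne0$, and the K\"unneth formula gives $W\wedge F\ne0$. Smashing with a perfect module preserves homotopy limits, so (F2) yields
\[
X_j^{hQ_j}\simeq (W\wedge F)\wedge_AB_j^{hQ_j}\simeq W\wedge F\ne0\,.
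\]

Lemma~\ref{lem:perfect}(1) and the second equivalence in (F2) give
\[
B_j\wedge_AX_j\simeq W\wedge_AL(B_j\wedge_AB_j)\wedge F\simeq\prod_{q\in Q_j}X_j\,.
\]
Let $\pi_q\colon B_j\wedge_AX_j\to X_j$ be the projection with index $q$, and set $\tau=\id\wedge\sigma_j$. The description of the components in (F2) shows that $\pi_q\tau=\pi_{q\gamma}$. For $m=p^j-1$ one therefore has
\[
\pi_1(\tau-\id)^m=\sum_{i=0}^m(-1)^{m-i}\binom mi\pi_{\gamma^i}\,.
\]
The elements $1,\gamma,\dots,\gamma^m$ are distinct in $Q_j$. So this map restricts to the identity of $X_j$ on the factor with index $\gamma^m$, and it is nonzero. Consequently $(\sigma_j-\id)^m\ne0$.

Lemma~\ref{lem:counting} now provides the required endomorphism of $X_j$ for all large $j$.
\end{proof}

\subsection*{Finite subgroups}
We begin with the trivial group. The lower bound below is obtained by the method of Koszul objects due to Bergh, Iyengar, Krause, and Oppermann~\cite{BIKO}. For its use with regular sequences and systems of parameters, see Letz~\cite{Le} and Mifune~\cite{Mi}.

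\begin{lemma}
\label{lem:E}
One has $\Perf E=\thick^{n+1}(E)$ and $\dim\Perf E=n$.
\end{lemma}

\begin{proof}
Let $M$ be a perfect $E$-module. Choose a map to $M$ from a finite sum of suspensions of $E$ that is surjective on homotopy. The homotopy of its fiber is a syzygy of $\pi_*M$. As $E_0$ is regular local of dimension $n$, after $n$ such steps one reaches a module with free homotopy, and that module is in $\thick^1(E)$. Hence $M$ is in $\thick^{n+1}(E)$.

Now let $G$ be any perfect $E$-module. Starting with $K_0=E$, we construct $G$-ghosts $\theta_i\colon K_{i+1}\to K_i$ for $0\le i<n$. The $E_*$-module of graded maps from $G$ to $K_i$ is noetherian, so its $u_i$-power torsion is annihilated by $u_i^{e_i}$ for some $e_i\ge0$. Let $C_i\to E$ be the fiber of $u_i^{e_i+1}\colon E\to E$, and let $\eta_i\colon C_i\to E$ be its composite with multiplication by $u_i^{e_i}$. Set
\[
K_{i+1}=K_i\wedge_EC_i\qquad\text{and}\qquad\theta_i=\id\wedge\eta_i\,.
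\]
A map from a suspension of $G$ to $K_i$ that lifts to the fiber $K_i\wedge_EC_i$ is annihilated by $u_i^{e_i+1}$, and so already by $u_i^{e_i}$. Thus $\theta_i$ is a $G$-ghost.

The dual of $C_i\to E$ is the canonical map $E\to\kos E{u_i^{e_i+1}}$. Under duality, the composite $\theta_0\cdots\theta_{n-1}=\eta_0\wedge\dots\wedge\eta_{n-1}$ therefore corresponds to the class of
\[
u_0^{e_0}\cdots u_{n-1}^{e_{n-1}}\qquad\text{in}\qquad E_0/(u_0^{e_0+1},\dots,u_{n-1}^{e_{n-1}+1})\,,
\]
which is nonzero. By the Ghost Lemma, $K_n$ is not in $\thick^n(G)$.
\end{proof}

The upper bound in the next result rests on Mathew's argument that a faithful dualizable algebra admits descent; see \cite[\S3]{Ma}.

\begin{proposition}
\label{prop:finite}
If $H$ is finite, then $n\le\dim\Perf A<\infty$.
\end{proposition}

\begin{proof}
We use (F3) throughout, and smash products are taken over $A$. Let $\xi\colon I\to A$ be the fiber of $A\to E$; it is a map of perfect modules. The $E$-linear map $E\wedge\xi$ is zero, because $E\to E\wedge E$ is split by multiplication. So $E\wedge\xi^\vee$ is zero too. The homotopy colimit of the sequence
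\[
A\longrightarrow I^\vee\longrightarrow I^\vee\wedge I^\vee\longrightarrow\cdots
\]
defined by $\xi^\vee$ is thus annihilated by $E\wedge-$, and hence is zero. Since $A$ is compact, one gets $\xi^{\wedge m}=0$ for some $m\ge1$.

It follows that $A$ is a retract of the cone of $\xi^{\wedge m}$. This cone has a filtration with subquotients $E\wedge I^{\wedge i}$ for $0\le i<m$. For $X$ in $\Perf A$, each $E$-module $E\wedge I^{\wedge i}\wedge X$ is perfect, so it lies in $\thick^{n+1}(E)$ by Lemma~\ref{lem:E}. Restricting scalars shows that $X$ is in $\thick^{m(n+1)}(E)$. As $E$ is perfect over $A$, the dimension of $\Perf A$ is finite.

Let $M$ be a perfect $E$-module. It is perfect over $A$, and it is a retract of the $E$-module $E\wedge M$, since multiplication $E\wedge E\to E$ is the projection onto a factor of a product of rings. Thus $\Perf A=\thick^c(G)$ implies $\Perf E=\thick^c(E\wedge G)$, and Lemma~\ref{lem:E} gives the lower bound.
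\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm:main}]
Proposition~\ref{prop:finite} gives (i)$\implies$(ii) and the final inequality. The implications (ii)$\implies$(iii) and (iv)$\implies$(v) are clear.

Assume (ii), say $\Perf A=\thick^c(G)$. The module $G$ is in $\thick^e(A)$ for some $e$, so $\Perf A=\thick^{ce}(A)$. The Ghost Lemma, applied in $\sfD(A)$, gives (iv).

It remains to show that (iii) and (v) fail when $H$ is infinite. Let $\sfT$ be a nonzero thick subcategory of $\Perf A$, and choose $W\ne0$ in $\sfT$. For each $G$ in $\sfT$ and each $c$, Theorem~\ref{thm:infinite} with $Z=S$ provides $X$ in $\sfT$ and a $G$-ghost $f\colon X\to X$ with $f^c\ne0$. By the Ghost Lemma, $X$ is not in $\thick^c(G)$. Hence $\dim\sfT$ is infinite. The case $G=W=A$ shows that the ideal of ghosts is not nilpotent.
\end{proof}

\section{Applications}
\label{sec:applications}

\subsection*{Local generating hypotheses}
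Here we take $H=\bbG$, so that $A=LS$.

\begin{proof}[Proof of Theorem~\ref{ithm:ghosts}]
Theorem~\ref{thm:infinite}, with $G=W=A$, gives an endomorphism $f'$ of the perfect module $X=B_j\wedge F$ such that $(f')^c\ne0$ and $f'$ annihilates
\[
\Hom_{\sfD(A)}(A\wedge Z,X)\cong[Z,X]
\]
whenever $\rank Z\le r$.

The action map $A\wedge X\to X$ is a $K(n)$-equivalence. Both sides are $K(n)$-local, by Lemma~\ref{lem:perfect}(1), so it is an equivalence of $A$-modules. Write $B_j$ as a filtered homotopy colimit of finite spectra $Y_\alpha$. Then $X$ is the homotopy colimit of the modules $A\wedge Y_\alpha\wedge F$. Being compact, it is a retract of $A\wedge Y$, where $Y=Y_\alpha\wedge F$ for some $\alpha$. The spectrum $Y$ has type exactly $n$, since $X\ne0$. By Lemma~\ref{lem:perfect}(1) once more, $A\wedge Y\simeq LY\simeq L_nY$.

Extend $f'$ by zero to an endomorphism $f$ of $A\wedge Y$. Then $f$ annihilates $[Z,L_nY]$ whenever $\rank Z\le r$, and $f^c$ is nonzero as a map of $A$-modules. It is nonzero as a map of spectra too, because an $A$-linear map out of $A\wedge Y$ is determined by its restriction to $Y$.
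\end{proof}

\begin{remark}
Every compact $K(n)$-local spectrum lies in $\thick(LS)$. The Ghost Lemma holds for classes of test objects, so Theorem~\ref{ithm:ghosts} shows that the number of cones needed is unbounded. It stays unbounded when all invertible $K(n)$-local spectra, or all spectra of rank at most a given $r$, may be used as cells.
\end{remark}

\subsection*{Rings mapping to Morava $E$-theory}
If one asks only about dimension, then no Galois theory is needed. It suffices that an element of infinite order in $\bbG$ fixes a map to $E$. The action of the stabilizer group is detected below on complex projective spaces, as is the action of its center in \cite{MX}.

Given a map of ring spectra $\varphi\colon R\to E$ and a left $R$-module $X$, set
\[
h_*(X)=\pi_*(F\wedge E\wedge_RX)\,.
\]

\begin{theorem}
\label{thm:rings}
Suppose that $\gamma\varphi$ and $\varphi$ are homotopic as maps of ring spectra, for some $\gamma\in\bbG$ of infinite order. Let $\sfT$ be a thick subcategory of $\sfD(R)$ on which $h_*$ is degreewise finite and not identically zero. Then $\dim\sfT$ is infinite. In particular, $\dim\Perf R$ is infinite.
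\end{theorem}

\begin{proof}
A homotopy as in the statement makes $\gamma$ an automorphism of $E$ as a ring spectrum under $R$. It induces a natural automorphism of the homological functor $h_*$, which is semilinear over $E_*$. We denote it $\gamma$ as well.

Assume that $\sfT=\thick^c(G)$. Then $h_*(G)$ is nonzero. The $E_0$-modules $h_0(G)$ and $h_1(G)$ are finite, so some power $\fm^e$ annihilates $h_*(G)$. After replacing $\gamma$ by a positive power, we may assume that it acts trivially on the finite sets
\[
k\,,\qquad h_0(G)\,,\qquad h_1(G)\,,\qquad E_2/\fm^eE_2\,.
\]
Since $u\in E_2$ is a unit, $\gamma$ then acts trivially on all of $h_*(G)$. An induction on $c$, using long exact sequences, shows that $(\gamma-\id)^c$ annihilates $h_*(X)$ for each $X$ in $\sfT$.

Take $X=G\wedge D(\CP^m_+)$. The module $E^0(\CP^m)=E_0[x]/(x^{m+1})$ is free over $E_0$, so the K\"unneth map is an isomorphism
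\[
h_i(G)\otimes_{E_0}E^0(\CP^m)\cong h_i(X)\,,
\]
and it is equivariant for the diagonal action on the left. Choose $i$ with $h_i(G)\ne0$, and set $V=h_i(G)/\fm h_i(G)$. This is a nonzero $k$-vector space with trivial action, and
\[
h_i(X)/\fm h_i(X)\cong V\otimes_kk[x]/(x^{m+1})\,.
\]
Hence $(\gamma-\id)^c$ annihilates $k[x]/(x^{m+1})$ for every $m$. Let $q\ge c$ be a power of $p$. In characteristic $p$ one has $(\gamma-\id)^q=\gamma^q-\id$, so $\gamma^q$ acts trivially on
\[
E^0(\CP^\infty)/\fm=k[[x]]\,.
\]
This is the coordinate ring of the Honda formal group, with the tautological action of its automorphism group, and that action is faithful. So $\gamma^q=1$, which is a contradiction.

Finally, $h_*(R)=E_*F$ is degreewise finite and nonzero. Thus $\Perf R$ satisfies the hypotheses.
\end{proof}

\begin{corollary}
\label{cor:spectra}
Let $\sfT$ be a thick subcategory of the stable homotopy category. If all its objects have finite rank and one of them has nonzero rank, then $\dim\sfT$ is infinite.
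\end{corollary}

\begin{proof}
Every element of $\bbG$ fixes the unit $S\to E$. If $X$ has finite rank, then $h_*(X)=\pi_*(F\wedge E\wedge X)$ is degreewise finite, as $E\wedge F$ is in $\thick(K(n))$ by Lemma~\ref{lem:coefficients}. If the rank of $X$ is nonzero, then $h_*(X)\ne0$ by the K\"unneth formula for $K(n)$. Theorem~\ref{thm:rings} applies.
\end{proof}

Each nonzero finite spectrum has nonzero rank for some $n\ge1$. So the corollary contains the $p$-local form of the theorem of Steen and Stevenson on finite spectra~\cite{SS}. It also covers the telescopic localizations.

\begin{proof}[Proof of Corollary~\ref{icor:spheres}]
Let $R$ be one of the four localizations of $S$. The forgetful functor identifies $\Perf R$ with the thick subcategory of spectra generated by $R$, because $[\Sigma^iR,R]\cong\pi_iR$ for all $i$. The map $S\to R$ is a $K(n)$-equivalence, so $R$ has rank one. Now use Corollary~\ref{cor:spectra}.
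\end{proof}

\begin{example}
Theorem~\ref{thm:rings} applies to every ring spectrum that maps to $E^{hH}$ for some infinite closed subgroup $H$. In particular, it applies to the connective covers of these homotopy fixed point spectra, and to the localizations $L_mS$ and $L_m^fS$ for $m\ge n$.

At height one, $E$ is $p$-complete complex $K$-theory and $\bbG=\bbZ_p^\times$ acts by Adams operations. Take $p=2$. The subgroup $\{\pm1\}$ gives $2$-complete real $K$-theory, whose perfect modules have a strong generator. The subgroup $1+4\bbZ_2$ has cohomological dimension one and gives the fiber of $\psi^5-\id\colon E\to E$. By Theorem~\ref{ithm:main}, no nonzero thick subcategory of the perfect modules over this fiber has a strong generator.
\end{example}

\end{document}
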